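\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newenvironment{statement}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\genus}{genus}

\title{Convex hulls, the dual tree and Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A basic problem about a simple knot manifold $M$ is to show that two slopes on $\partial M$ with degenerate Dehn fillings must be close together. (Definitions are given in Sections 1 and 2.) Boyer, Culler, Shalen and Zhang [BCSZ] proved, for example, that $\Delta(\alpha,\beta)\le5$ when $\pi_1(M(\alpha))$ has no non-abelian free subgroup and $M(\beta)$ is reducible but is neither $S^1\times S^2$ nor $P^3\#P^3$. They deduced this from their main results, two inequalities that compare the boundary slope of an embedded surface with that of a singular surface. We give a short proof of both.

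\begin{statement}{Theorem 6.2}
Let $F$ be an essential surface in a simple knot manifold, with genus $g$, with $m>0$ boundary components and with boundary slope $\beta$. Assume that $F$ is not a semi-fiber. Let $(S,X,h)$ be a singular surface of boundary slope $\alpha$, well-positioned with respect to $F$. Put $s=\genus S$, $n=|\partial S-X|$, $v=|X|$ and
\[
N=\max\Big(1,\ 6+\Big\lfloor\frac{12s+6n-12}{v}\Big\rfloor\Big).
\]
Then
\[
\Delta(\alpha,\beta)\le\Big(\frac{4g-4}{m}+3\Big)N,
\]
and if $F$ is planar then $\Delta(\alpha,\beta)\le N$.
\end{statement}

The second inequality is [BCSZ, Theorem 7.4.2]. The first is [BCSZ, Theorem 6.2.2], with $4g-3$ lowered to $4g-4$. The applications to very small and Seifert fibered fillings are Corollaries 6.3 and 6.4.

The proof takes place in the tree dual to $F$. Each boundary plane, or \emph{cusp}, of the universal cover of $M$ meets a sequence of lifts of $F$. These lifts form a line in the tree, the \emph{axis} of the cusp. In Section 3 an Euler characteristic count reduces Theorem 6.2 to the following statement.

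\begin{statement}{Theorem 6.1}
If $F$ is not a semi-fiber, then the axes of two distinct cusps have at most $4g+3m-4$ edges in common, and at most $m$ if $F$ is planar.
\end{statement}

Call $k$ a \emph{branching length} if two axes run together for $k$ edges and then part. Two different axes with $k$ common edges make each of $1,\dots,k$ a branching length, so we need to count branching lengths. To do so, we sort the cusps that meet a given lift of $F$ according to the first $k$ edges of their axes in a given direction. A mod $2$ intersection number shows that the resulting classes are unlinked (Lemma 4.2). Their convex hulls are therefore disjoint, and project to a subsurface of $F$. These subsurfaces shrink at every branching length, and Section 5 counts how often they can shrink. The hypothesis on $F$ enters only at the end, to show that distinct cusps have distinct axes.

In [BCSZ] the corresponding bounds are stated for ``reduced homotopies'' and occupy Sections 4 to 7. The subsurfaces there come from characteristic submanifolds and are defined only up to isotopy. Working with them requires a theory of essential intersections, three successive families of subsurfaces with homeomorphisms between them, representatives invariant under involutions, and a long proof that the subsurfaces keep shrinking. None of this is needed here. Our subsurfaces are canonical, their intersections lift to intersections of convex sets, and the shrinking is immediate. We use no result of [BCSZ], and the standard facts that we quote are listed in 1.2.

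Several ideas are nevertheless borrowed. The method of nested subsurfaces appears in Cooper and Long [CL], Li [Li] and [BCSZ]. From [BCSZ] we take the complexity in Proposition 5.2, the use of parity, and the idea of counting the tight pieces that descend from a smallest one. Propositions 2.2 and 3.2 are versions of arguments in that paper. The passage between homotopies and paths in the dual tree was observed by Sela and developed by DeBlois [DeB]. Walsh [Wal] recovered the characteristic submanifold from convex hulls in the domain of discontinuity of a Kleinian group, and our construction is related to hers. Counting branching lengths is modelled on the Morse--Hedlund argument for the subwords of a sequence [MH]. The later papers [BCSZ2] and [BGZ] obtain sharper bounds in special cases by building on the machinery of [BCSZ].

\section{Terminology and notation}

\para{1.1} We write $|A|$ for the number of components of a space $A$. The genus of a disconnected surface is the sum of the genera of its components.

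A \emph{simple knot manifold} is a compact, connected, orientable, irreducible $3$-manifold $M$ that is bounded by an incompressible torus, contains no essential annulus or torus, and is not Seifert fibered. A \emph{slope} is an isotopy class of non-trivial simple closed curves in $\partial M$. The geometric intersection number of two slopes is $\Delta(\alpha,\beta)$, and $M(\alpha)$ is the Dehn filling along $\alpha$. A closed manifold is \emph{very small} if its fundamental group has no non-abelian free subgroup.

An \emph{essential surface} is connected, two-sided, properly embedded and $\pi_1$-injective, and is neither a sphere nor parallel into $\partial M$. It is a \emph{semi-fiber} if cutting $M$ along it gives an $I$-bundle whose $\partial I$-bundle consists of the two copies of the surface. In particular, fibers count as semi-fibers.

Throughout the paper, $M$ is a simple knot manifold, $G=\pi_1(M)$, and $F\subset M$ is an essential surface of genus $g$ with $m>0$ boundary components of slope $\beta$. Since $M$ is simple, $\chi(F)<0$.

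\para{1.2} We use the following standard facts. In (b) and (c), $M_\Gamma$ is the cover of $M$ corresponding to a non-trivial finitely generated subgroup $\Gamma$ of $G$.
\begin{itemize}
\item[(a)] Every subgroup $\Z^2$ of $G$ is conjugate into $\pi_1(\partial M)$. This is the Torus Theorem [JS].
\item[(b)] The interior of $M_\Gamma$ contains a compact, irreducible, aspherical $3$-submanifold whose inclusion is an isomorphism on $\pi_1$ [Sc]. In particular $\chi(\Gamma)$ is an integer.
\item[(c)] An embedded $\pi_1$-injective torus in $M_\Gamma$ that is homotopic into $\partial M_\Gamma$ is parallel to a boundary component [W, \S5].
\item[(d)] Let $Q$ be a compact orientable irreducible $3$-manifold, and let $R\subset\partial Q$ be a compact connected $\pi_1$-injective surface with $\chi(R)<0$. If $\pi_1(R)$ has index $1$ in $\pi_1(Q)$, then $(Q,R)\cong(R\times I,R\times0)$. If it has index $2$, then $Q$ is a twisted $I$-bundle with $\partial I$-bundle $R$ [H, Chapter 10].
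\item[(e)] A non-elementary Fuchsian group whose convex core has finite area is finitely generated [B, Theorem 10.1.2].
\end{itemize}

\section{Singular surfaces}

\para{Definition 2.1} A \emph{singular surface} of \emph{boundary slope} $\alpha$ is a triple $(S,X,h)$. Here $S$ is a compact connected orientable surface and $X$ is a non-empty union of components of $\partial S$. The map $h\colon S\to M$ satisfies $h^{-1}(\partial M)=X$ and carries the components of $X$ homeomorphically to disjoint curves of slope $\alpha$. The triple is \emph{well-positioned} with respect to $F$ if
\begin{itemize}
\item[(i)] $h$ is transverse to $F$, and $h(\partial S-X)$ misses $F$;
\item[(ii)] when $\alpha\ne\beta$, each component of $h(X)$ meets each component of $\partial F$ in exactly $\Delta(\alpha,\beta)$ points; and
\item[(iii)] no arc component of $h^{-1}(F)$ maps to a path that is homotopic in $F$, rel endpoints, into $\partial F$.
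\end{itemize}
The definition in [BCSZ] implies these conditions. It also restricts the closed components of $h^{-1}(F)$, which we will not need to do.

The next result is used only for the corollaries.

\begin{statement}{Proposition 2.2}
Let $\alpha\neq\beta$. If $F$ is not $\pi_1$-injective in $M(\alpha)$, there is a well-positioned singular surface of boundary slope $\alpha$ with $\genus S=0$ and $|\partial S-X|=1$. If $\pi_1(M(\alpha))$ contains $\Z^2$, there is one with $\genus S=1$ and $X=\partial S$.
\end{statement}

\begin{proof}
In the first case, take a non-trivial loop in $F$ that is null-homotopic in $M(\alpha)$, push it off $F$, and consider all maps of a disk into $M(\alpha)$ with this boundary. In the second case, consider all $\pi_1$-injective maps of a torus into $M(\alpha)$. None of these maps has image in $M$, by the essentiality of $F$ in the first case and by 1.2(a) in the second.

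Choose such a map $h$ that meets the core of the filling solid torus $V$ transversely in as few points as possible. We may assume that $h^{-1}(V)$ is a union of disks mapped homeomorphically to disjoint meridian disks, and that (i) and (ii) hold for $S=h^{-1}(M)$ and $X=h^{-1}(\partial M)\neq\emptyset$.

Suppose that an arc $a$ violates (iii), so that $h(a)$ is homotopic into a component $c$ of $\partial F$. Let $x$ and $x'$ be the components of $X$ at the ends of $a$, oriented as the boundary of $S$. They cross $a$ in opposite transverse directions. Since $F$ is two-sided, $h(x)$ and $h(x')$ cross $c$ in opposite directions. By (ii), $x\ne x'$ and the two curves represent opposite elements of $\pi_1(\partial M)$. Let $D$ be a regular neighborhood of the union of $a$ with the disks bounded by $x$ and $x'$. Then $h(\partial D)$ is null-homotopic in $M$. Redefining $h$ on $D$ removes two intersections with the core, a contradiction.
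\end{proof}

\section{The dual tree}

\para{3.1} Let $\tM$ be the universal cover of $M$. The components of the preimage of $F$ are copies of the universal cover of $F$, and each separates $\tM$. The \emph{dual tree} $T$ has an edge $e$ for each such component $F_e$, and a vertex for each complementary region. The group $G$ acts on $T$ without inversions and transitively on edges. Stabilizers are denoted by subscripts.

The components of $\partial\tM$ are planes, which we call \emph{cusps}. The preimage of $\partial F$ meets a cusp $p$ in a family of parallel lines, all invariant under the cyclic group $Z_p\subset G_p$ determined by $\beta$. No $F_e$ contains two of these lines. Otherwise $Z_p\subset G_e\cong\pi_1(F)$ would preserve two boundary lines of $F_e$, which is impossible as $\chi(F)<0$.

Thus the edges $e$ for which $F_e$ meets $p$ form a line $A_p\subset T$, the \emph{axis} of $p$. The group $G_p$ acts on $A_p$ by translations, with kernel $Z_p$ and with $m$ orbits of edges. The boundary lines of $F_e$ correspond bijectively to the cusps whose axes contain $e$.

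\begin{statement}{Proposition 3.2}
Suppose that the axes of any two distinct cusps have at most $L$ edges in common. Let $(S,X,h)$ be a well-positioned singular surface of boundary slope $\alpha$, and define $s,n,v,N$ as in the Introduction. Then $m\Delta(\alpha,\beta)\le NL$.
\end{statement}

\begin{proof}
We may assume that $\Delta=\Delta(\alpha,\beta)>0$. By an \emph{arc} we mean an arc component of $h^{-1}(F)$. Each component of $X$ contains $m\Delta$ endpoints of arcs.

Lift $h$ to $\tilde h\colon\tilde S\to\tM$. Each line $\xi$ in the preimage of $X$ maps homeomorphically to a line in a cusp $p(\xi)$. By (ii), its image meets $F_e$ exactly once for each edge $e$ of $A_{p(\xi)}$. Suppose that a lift of an arc joins $\xi$ to $\eta$. It maps into some $F_e$, where $e$ lies on both $A_{p(\xi)}$ and $A_{p(\eta)}$, and (iii) gives $p(\xi)\ne p(\eta)$. Different lifts ending on $\xi$ give different edges $e$. Hence
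\begin{equation}\tag{$*$}
\xi\ne\eta,\quad\text{and at most $L$ lifts of arcs join $\xi$ to $\eta$.}
\end{equation}

Call two arcs \emph{parallel} if they have lifts joining the same pair of lines. Choose one arc from each parallelism class, $d$ arcs in all, and cut $S$ along them. Consider a piece that is a disk. By ($*$), it does not have exactly one side coming from a chosen arc. Nor does it have exactly two: if they came from different arcs, those arcs would be parallel, and if they came from the same arc, $S$ would be an annulus with $X=\partial S$, contradicting ($*$). So at most $2d/3$ pieces are disks, and $\chi(S)+d\le2d/3$. That is,
\[
d\le3(2s+n+v-2).
\]
Some component $x$ of $X$ contains at most $2d/v$, and hence at most $N$, endpoints of chosen arcs.

There are $m\Delta$ oriented arcs starting on $x$. Each is parallel, respecting orientations, to one of at most $N$ oriented chosen arcs starting on $x$. By ($*$), each of these accounts for at most $L$ of them.
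\end{proof}

\section{Segments and their subsurfaces}

\para{4.1} A \emph{$k$-segment} is an oriented path of $k\ge1$ edges contained in some axis. The reverse of a segment $\sigma$ is denoted $\bar\sigma$. An \emph{extension} of a $k$-segment $\sigma$ is a $(k+1)$-segment that begins with $\sigma$. Every segment has at least one extension.

Let $C(\sigma)$ be the set of cusps whose axes contain $\sigma$. The group $G_\sigma$ fixes $\sigma$ pointwise, and contains $Z_p$ for each $p\in C(\sigma)$. The \emph{size} $\nu(\sigma)$ is the number of $G_\sigma$-orbits in $C(\sigma)$. If $e$ is the first edge of $\sigma$, then $C(\sigma)$ lies in $C(e)$, which is cyclically ordered as the set of boundary lines of $F_e$.

\begin{statement}{Lemma 4.2}
Let $\sigma\ne\sigma'$ be $k$-segments with the same first oriented edge $e$. Then $C(\sigma)$ and $C(\sigma')$ are disjoint, and no two elements of one separate two elements of the other in the cyclic order on $C(e)$.
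\end{statement}

\begin{proof}
The last edges $f$ and $f'$ of the two segments are distinct, and lie on the same side of $e$ at the same distance from it. No line contains $e$, $f$ and $f'$, so the two sets are disjoint. Moreover none of $F_e,F_f,F_{f'}$ separates the other two. Let $W$ be the closure of the component of their complement in $\tM$ that is adjacent to all three. It is simply connected, because $\tM$ and the three surfaces are.

Given distinct $p,q\in C(\sigma)$, form a loop in $\partial W$ that runs from $p$ to $q$ in $F_e$, along $q$ to $F_f$, back to $p$ in $F_f$, and along $p$ to its starting point. Given distinct $p',q'\in C(\sigma')$, form a second loop in the same way, using $F_{f'}$. The loops can meet only in $F_e$. If $p,q$ separate $p',q'$, they cross there an odd number of times. But two loops in the boundary of a $3$-manifold, both null-homologous in the manifold, have even intersection number.
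\end{proof}

\para{4.3} Give $F$ a hyperbolic metric with geodesic boundary, and let $F^*$ be the complete surface obtained by attaching a funnel to each boundary curve. Then $F_e$ is a convex subset of a hyperbolic plane $\mathbb H_e$ with $\mathbb H_e/G_e=F^*$. Behind the boundary line $p\cap F_e$ lies an open half-plane $B_p$, which covers a funnel.

For a segment $\sigma$ with first edge $e$, define $K(\sigma)\subset\mathbb H_e$ to be the interior of the convex hull of the half-planes $B_p$ with $p\in C(\sigma)$. Unlinked sets at infinity have hulls with disjoint interiors. So Lemma 4.2 shows that
\begin{quote}
\emph{the sets $K(\sigma)$, for the $k$-segments $\sigma$ with a given first oriented edge, are pairwise disjoint.}
\end{quote}
In particular $K(\sigma)$ misses $B_p$ when $p\notin C(\sigma)$, and it misses its own translates by $G_e-G_\sigma$. Hence
\[
Y(\sigma)=K(\sigma)/G_\sigma
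\]
is an open connected subsurface of $F^*$. It has fundamental group $G_\sigma$ and contains exactly $\nu(\sigma)$ funnels.

\begin{statement}{Lemma 4.4}
The surface $Y(\sigma)$ has finite type, its frontier is a finite union of disjoint simple closed geodesics, and $Y(\sigma)\cap F$ has area $-2\pi\chi(Y(\sigma))$.
\end{statement}

\begin{proof}
If $C(\sigma)$ has one element, then $Y(\sigma)$ is a funnel. Otherwise $G_\sigma$ is non-elementary. The endpoints of the lines $p\cap F_e$ with $p\in C(\sigma)$ are fixed by the subgroups $Z_p$ of $G_\sigma$, and they form a $G_\sigma$-invariant set. Their closure is therefore the limit set of $G_\sigma$. So $Y(\sigma)$ is obtained from the convex core of $\mathbb H_e/G_\sigma$ by attaching $\nu(\sigma)$ funnels and deleting the remaining boundary.

The interior of this core embeds in $F$, so it has finite area. By 1.2(e) the group $G_\sigma$ is finitely generated, and as it has no parabolics, the core is compact. The frontier geodesics are simple and disjoint because the sides of disjoint convex sets do not cross. The area is given by the Gauss--Bonnet formula.
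\end{proof}

Write $\chi(\sigma)=\chi(Y(\sigma))=\chi(G_\sigma)$. The numbers $\chi(\sigma)$ and $\nu(\sigma)$ depend only on the $G$-orbit of $\sigma$. They are unchanged by reversal, since $G_{\bar\sigma}=G_\sigma$ and $C(\bar\sigma)=C(\sigma)$.

\begin{statement}{Lemma 4.5}
If $\sigma$ and $\bar\sigma$ lie in the same $G$-orbit, then $\chi(\sigma)$ and $\nu(\sigma)$ are even.
\end{statement}

\begin{proof}
The stabilizer $\Gamma$ of the unoriented segment contains $G_\sigma$ with index $2$. So $\chi(\sigma)=2\chi(\Gamma)$, which is even by 1.2(b). No element of $\Gamma-G_\sigma$ fixes a cusp $p\in C(\sigma)$, because $G_p$ acts on $A_p$ by translations. Thus $\Gamma/G_\sigma$ acts freely on $C(\sigma)/G_\sigma$.
\end{proof}

\para{4.6} Fix a transverse orientation of $F$. Let $P_k^\pm\subset F^*$ be the union of the $Y(\sigma)$ over the $k$-segments whose first edge crosses $F$ in the $\pm$ direction. Let $P_k=P_k^+\sqcup P_k^-$, a subsurface of two copies of $F^*$. Then $P_1$ is the whole of both copies, and
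\[
P_1\supset P_2\supset P_3\supset\cdots.
\]
The components of $P_k$ correspond bijectively to the $G$-orbits of $k$-segments. Each $P_k$ contains all $2m$ funnels, and each of its components contains at least one, so $|P_k|\le2m$. Its frontier consists of disjoint simple closed geodesics. Finally $\chi(P_k)$ is even: reversal permutes the orbits of $k$-segments and preserves $\chi$, and Lemma 4.5 applies to the orbits that it fixes.

\section{Counting branching lengths}

\para{Definition 5.1} An integer $k\ge1$ is a \emph{branching length} if some $k$-segment has more than one extension. Let $\ell$ be the number of branching lengths.

If $k$ is a branching length then $P_{k+1}\neq P_k$. Indeed, some component $K(\sigma)$ of the preimage of $P_k$ then contains two components of the preimage of $P_{k+1}$.

\begin{statement}{Proposition 5.2}
We have $\ell\le4g+3m-4$.
\end{statement}

\begin{proof}
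Put
\[
c_k=\tfrac12\chi(P_k)+|P_k|-\genus P_k .
\]
Then $c_1=4-4g-m$, and $c_k\le2m$ for all $k$. Each of the three terms is a non-decreasing integer function of $k$. For the first term this follows from the area formula and the evenness of $\chi(P_k)$, and for the second from the fact that every segment has an extension. It suffices to show that $c_{k+1}>c_k$ when $P_{k+1}\neq P_k$.

This is clear unless $\chi(P_{k+1})=\chi(P_k)$. In that case $P_k-P_{k+1}$ has area zero, so it lies in the frontier of $P_{k+1}$. By convexity, each frontier geodesic of $P_{k+1}$ lies either in $P_k$ or in its frontier. Thus $P_{k+1}$ is obtained from $P_k$ by deleting a non-empty family of disjoint simple closed curves. Each deletion either raises the number of components or lowers the genus.
\end{proof}

\para{5.3} For planar $F$ we make a different count. A \emph{holed disk} in $F^*$ is a planar component of the complement of a separating simple closed geodesic. Its \emph{size} is the number of funnels in it, which is at least $1$.

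Call a segment $\sigma$ \emph{tight} if $\chi(\sigma)+\nu(\sigma)=1$. If $Y(\sigma)$ has genus $\gamma$ and has $b$ ends other than funnels, then $\chi(\sigma)+\nu(\sigma)=2-2\gamma-b$. So $\sigma$ is tight exactly when $Y(\sigma)$ is a holed disk. If $\sigma$ is tight then so is $\bar\sigma$, and by Lemma 4.5 they lie in different $G$-orbits. We will use the following observation twice.
\begin{itemize}
\item[($\dagger$)] \emph{A holed disk bounded by a frontier geodesic of $P_2^\pm$ contains $Y(\tau)$ for some tight $2$-segment $\tau$.}
\end{itemize}
To see this, pass to an innermost such disk. It contains a funnel and misses the frontier of $P_2^\pm$, so it is a component of $P_2^\pm$.

\begin{statement}{Lemma 5.4}
Let $\sigma$ be a tight segment, and suppose that no tight $2$-segment has size less than $\nu(\sigma)$. Then every extension of $\sigma$ is tight and has size at most $\nu(\sigma)$. If $\sigma$ has more than one extension, its extensions do not all lie in one $G$-orbit.
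\end{statement}

\begin{proof}
Let $e$ be the last edge of $\sigma$. Put $D=Y(\bar\sigma)$, a holed disk. Let $P$ be whichever of $P_2^\pm$ corresponds to the direction in which $\sigma$ traverses $e$. A closed geodesic in $D$ bounds a holed disk of smaller size, since distinct simple closed geodesics are not parallel. So by ($\dagger$), $D$ contains no frontier geodesic of $P$. The frontier of $P$ therefore meets $D$ in finitely many disjoint proper arcs. Consequently each component of $D\cap P$ is, topologically, an open disk with one puncture for each funnel that it contains.

Let $\sigma'$ be an extension of $\sigma$, and let $\rho$ consist of its last two edges. Then
\[
C(\sigma')=C(\bar\sigma)\cap C(\rho),\qquad G_{\sigma'}=G_{\bar\sigma}\cap G_\rho .
\]
The set $K(\bar\sigma)\cap K(\rho)\subset\mathbb H_e$ is non-empty and convex, so it is a component of the preimage of $D\cap P$. Its stabilizer is $G_{\sigma'}$, and it contains $B_p$ exactly when $p\in C(\sigma')$. It therefore covers a component $E$ of $D\cap P$ that has fundamental group $G_{\sigma'}$ and contains $\nu(\sigma')$ funnels. Hence $\chi(\sigma')=1-\nu(\sigma')$ and $\nu(\sigma')\le\nu(\sigma)$.

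If all extensions of $\sigma$ lie in one $G$-orbit, they lie in one $G_\sigma$-orbit, and so $E$ contains every funnel of $D$. The rest of $D$ then consists of disks cut off by arcs, so $\pi_1(E)\to\pi_1(D)$ is onto. Thus $G_{\sigma'}=G_\sigma$, and $\sigma'$ is the only extension.
\end{proof}

\begin{statement}{Proposition 5.5}
If $F$ is planar then $\ell\le m$.
\end{statement}

\begin{proof}
We may assume that $\ell>0$. Then $1$ is a branching length, so $P_2$ has a frontier geodesic. This geodesic bounds a holed disk because $F$ is planar, and ($\dagger$) provides a tight $2$-segment. Choose one, $\tau$, of least size.

Call a segment \emph{marked} if it contains a translate of $\tau$ or of $\bar\tau$. By Lemma 5.4, applied repeatedly at either end, every marked segment is tight and has size at most $\nu(\tau)$. Let $w_k$ be the number of $G$-orbits of marked $k$-segments. Then $w_k\le|P_k|\le2m$. Also $w_k$ is even, since reversal permutes these orbits and fixes none of them.

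Deleting the last edge maps the orbits of marked $(k+1)$-segments to orbits of $k$-segments. Every marked orbit is in the image, so $w_{k+1}\ge w_k$. We claim that the inequality is strict when $k$ is a branching length.

Suppose first that all $k$-segments are marked. By Lemma 5.4, one with more than one extension has extensions in two different orbits, and the claim follows. Suppose instead that some $k$-segment is unmarked. Slide it forward, one edge at a time, along an axis that contains it. Every axis contains translates of $\tau$ or $\bar\tau$ periodically, so we eventually reach an unmarked $k$-segment with a marked extension. The image then includes an unmarked orbit, and again the claim follows.

Thus $w_k$ increases by at least $2$ at each branching length, and $2\ell\le2m$.
\end{proof}

\section{The distance bounds}

\begin{statement}{Theorem 6.1}
If $F$ is not a semi-fiber, then the axes of two distinct cusps have at most $4g+3m-4$ edges in common, and at most $m$ if $F$ is planar.
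\end{statement}

\begin{proof}
Suppose that two different axes have $k$ edges in common. Their intersection has an endpoint at which they part. For each $j\le k$, the last $j$ common edges before that point form a segment with two extensions. Hence $k\le\ell$. By Propositions 5.2 and 5.5, it remains to show that if distinct cusps $p$ and $q$ have the same axis $A$, then $F$ is a semi-fiber.

Let $\sigma\subset A$ be an $(\ell+1)$-segment. By the previous paragraph, every cusp in $C(\sigma)$ has axis $A$. So $G_\sigma$ preserves $A$, and is therefore the pointwise stabilizer of $A$. It is a finitely generated free group, and it is non-abelian because it contains $Z_p$ and $Z_q$. Let $t\in G_p$ translate $A$ non-trivially. Then
\[
\Gamma=\langle G_\sigma,t\rangle\cong G_\sigma\rtimes\Z
\]
is non-abelian and has Euler characteristic $0$.

Let $Q\subset M_\Gamma$ be the submanifold given by 1.2(b). Since $\chi(\partial Q)=2\chi(Q)=0$ and $Q$ is irreducible, $\partial Q$ consists of tori. They are incompressible, as $Q$ is not a solid torus. By 1.2(a) and (c), each is parallel to a component of $\partial M_\Gamma$. The product regions lie outside $Q$ because $\Gamma$ is non-abelian. Hence $M_\Gamma$ is compact, and $\Gamma$ has finite index in $G$.

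For any cusp $r$, the group $\Gamma\cap G_r$ now contains a non-trivial translation along $A_r$. This element also preserves $A$, so $A_r=A$. Every edge lies on an axis, so $T=A$, and every vertex has valence $2$. If $F$ separates, this says that $\pi_1(F)$ has index $2$ in the fundamental group of each side. If $F$ does not separate, it says that both copies of $F$ carry the fundamental group of the manifold obtained by cutting along $F$. In either case $F$ is a semi-fiber by 1.2(d).
\end{proof}

\begin{statement}{Theorem 6.2}
Assume that $F$ is not a semi-fiber. Let $(S,X,h)$ be a singular surface of boundary slope $\alpha$, well-positioned with respect to $F$, and define $N$ as in the Introduction. Then
\[
\Delta(\alpha,\beta)\le\Big(\frac{4g-4}{m}+3\Big)N,
\]
and if $F$ is planar then $\Delta(\alpha,\beta)\le N$.
\end{statement}

\begin{proof}
By Theorem 6.1 we may apply Proposition 3.2 with $L=4g+3m-4$, and with $L=m$ when $F$ is planar.
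\end{proof}

\begin{statement}{Corollary 6.3}
Assume that $F$ is not a semi-fiber, and let $\alpha$ be a slope.
\begin{itemize}
\item[(1)] If $M(\alpha)$ is very small, or if $F$ is not $\pi_1$-injective in $M(\alpha)$, then $\Delta(\alpha,\beta)\le15+(20g-20)/m$. If in addition $F$ is planar, then $\Delta(\alpha,\beta)\le5$.
\item[(2)] If $M(\alpha)$ is Seifert fibered, or if $\pi_1(M(\alpha))$ contains $\Z^2$, then $\Delta(\alpha,\beta)\le18+(24g-24)/m$. If in addition $F$ is planar, then $\Delta(\alpha,\beta)\le6$.
\end{itemize}
\end{statement}

\begin{proof}
We may assume that $\alpha\ne\beta$. The non-abelian free group $\pi_1(F)$ cannot inject into the fundamental group of a very small manifold. A closed orientable Seifert fibered space either is very small or has $\Z^2$ in its fundamental group. So Proposition 2.2 applies in all cases. Now use Theorem 6.2, noting that $N\le5$ when $(s,n)=(0,1)$ and $N=6$ when $(s,n)=(1,0)$.
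\end{proof}

\begin{statement}{Corollary 6.4}
Let $M$ be a simple knot manifold, and let $M(\beta)$ be a reducible filling other than $S^1\times S^2$ and $P^3\#P^3$. Then $\Delta(\alpha,\beta)\le5$ if $M(\alpha)$ is very small, and $\Delta(\alpha,\beta)\le6$ if $M(\alpha)$ is Seifert fibered.
\end{statement}

\begin{proof}
Take a reducing sphere in $M(\beta)$ that meets the filling solid torus in as few meridian disks as possible. It meets $M$ in an essential planar surface of boundary slope $\beta$. If this surface were a semi-fiber, $M(\beta)$ would be a sphere bundle over the circle or a union of two twisted $I$-bundles over the projective plane, and both are excluded. Apply Corollary 6.3.
\end{proof}

\end{document}
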